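# Supersymmetric AdS₅ black holes of Abelian gauged supergravity with arbitrary cubic couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study 5-dimensional Fayet-Iliopoulos gauged supergravity with $n_v$ vector multiplets, assuming only that it has a supersymmetric AdS₅ vacuum. We prove that every such model has three families of supersymmetric black holes with $n_v+1$ independent electric charges and an undeformed boundary, one of them with compact horizon. They extend the solutions known for constant $C^{IJK}$ to all very special geometries. The horizons are smooth throughout these families if and only if $C^{IJK}$ is constant. Otherwise, for generic charges close to those of the minimal theory, the tidal forces diverge at the horizon with an exponent that we compute. For these charges we also construct black holes with an analytic horizon, and show that they require boundary sources.

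## 1 Introduction

Supersymmetric AdS₅ black holes are a central test of holographic microstate counting. The simplest setting in which they carry several charges is $\mathcal N=1$, $d=5$ supergravity with vector multiplets and a Fayet-Iliopoulos gauging. A model is specified by a symmetric tensor $C_{IJK}$, which supersymmetry leaves almost free.

The equations for timelike supersymmetric solutions are known for every $C_{IJK}$ [6, 7]. They are hard to solve because they contain the tensor with raised indices $C^{IJK}$, which in general depends on the scalars. It is constant for the symmetric spaces associated with Jordan algebras [8], which we will call Jordan models.

To our knowledge, all the supersymmetric AdS₅ black holes with running scalars found so far in these theories belong to Jordan models. This includes those of Gutowski and Reall [4] and of Kunduri, Lucietti and Reall [5]. It also includes those obtained by Chimento [1] for the ST$[2,n_v+1]$ model, which generalize the solutions of minimal supergravity of [2, 3]. Later work has added solitons [9], numerical black holes with squashed boundary [10, 11], radial flow equations [12, 13] and uniqueness theorems for the minimal and STU models [14, 15].

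It was suggested in [5] that the restriction to symmetric spaces is probably inessential. The entropy function of [16] and the localization formulae of [17] do make sense for any cubic, but they take the existence of the solutions for granted.

The aim of this paper is to remove the restriction. We prove the following.

1. Every model has supersymmetric black holes with $n_v+1$ independent charges and an undeformed AdS₅ boundary, for each of the three horizon geometries of [1]. They fill a neighbourhood of the black holes of the minimal theory, of any size. In the compact case they also include small black holes with charge ratios far from the minimal ones.
2. The Jordan condition is exactly what makes their horizons smooth. In every other model, generic solutions near the minimal ones have a horizon that is continuous but not $C^2$.
3. Near the minimal solutions there are also black holes with the same charges and an analytic horizon. They are asymptotically locally AdS₅.

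Extremal horizons with diverging tidal forces are known from charged scalar hair [18] and from deformed boundary conditions [19], and the squashed black holes have non-smooth horizons [14, 15]. The mechanism, a non-integer near-horizon exponent, is the same here. What is new is that the bulk couplings of the neutral scalars force it, with no boundary deformation.

The paper is organized as follows. Section 2 describes the theory and isolates the quantity that measures the failure of the Jordan condition. Section 3 reduces the supersymmetry equations to an autonomous system. In Section 4 we construct the solutions, with undeformed boundary in Subsection 4.1 and with analytic horizon in Subsection 4.2. Section 5 contains our conclusions.

## 2 Abelian gauged $\mathcal N=1$, $d=5$ supergravity

We use the conventions of [1]. The scalars are described by functions $h^I$, $I=0,\dots,n_v$, with $C_{IJK}h^Ih^Jh^K=1$. One defines
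$$h_I=C_{IJK}h^Jh^K,\qquad a_{IJ}=3h_Ih_J-2C_{IJK}h^K,\qquad C^{IJK}h_K=\tfrac32h^Ih^J-\tfrac12a^{IJ}.$$
The gauging is fixed by constants $g_I$. A supersymmetric AdS₅ vacuum is a point where $a_{IJ}>0$ and $g_I$ is a non-zero multiple of $h_I$.

We choose a basis and units in which, at this point, $h^I=h_I=e\equiv(1,\mathbf 0)$, $a_{IJ}=\delta_{IJ}$ and $g=\sqrt3\,e$. The AdS radius is then 1. We write $V=(V_0,\mathbf V)$ and use the Euclidean scalar product. With $(U*V)_I=C_{IJK}U^JV^K$ and $\mathcal C(V)=V\cdot(V*V)$, one has
$$V*V=\left(V_0^2-\tfrac12\mathbf V^2,\ -V_0\mathbf V+\mathbf V\circ\mathbf V\right),\qquad(\mathbf U\circ\mathbf V)_a=C_{abc}U^bV^c .\tag{2.1}$$
The components $C_{abc}$, $a,b,c=1,\dots,n_v$, are arbitrary.

The map $Y\mapsto H=Y*Y$ is locally invertible wherever $a_{IJ}>0$. Let $\mathcal D\subset\{H_0>0\}$ be an open cone containing $e$ on which it has an analytic inverse with $Y(e)=e$, $\mathcal C(Y)>0$ and $a_{IJ}>0$. On $\mathcal D$ we define
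$$\mathcal N(H)=\mathcal C(Y)^2,\qquad n(H)=Y/\mathcal C(Y),\qquad M(H)=\mathcal C(Y)\,Y_0 .$$
They are homogeneous of degrees $3$, $-1$ and $2$, and satisfy $n\cdot H=1$, $n*n=H/\mathcal N$ and
$$\nabla\mathcal N=3\mathcal Nn,\qquad \frac{\partial M}{\partial H_I}=2C^{IJ0}H_J,\qquad 2\,n*\nabla M=e+\frac{3M}{\mathcal N}H.\tag{2.2}$$
The first identity follows from $d\mathcal C=\frac32Y\cdot dH$. The second follows by differentiating again, since the inverse of $2C_{IJK}h^K$ is $\frac32h^Ih^J-a^{IJ}$. The third is the $H_0$-derivative of $(\mathcal Nn)*(\mathcal Nn)=\mathcal NH$.

Inserting (2.1) in $H=Y*Y$ gives the exact relation
$$M=H_0^2-\tfrac12\mathbf H^2+\mathcal R,\qquad \mathcal R=\tfrac12E(\mathbf Y),\qquad E(\mathbf Y)\equiv|\mathbf Y\circ\mathbf Y|^2-\tfrac12|\mathbf Y|^4 .\tag{2.3}$$
The identity $E\equiv0$ is the condition that characterizes the Jordan models [8]. Since $\mathbf Y=-\mathbf H/\sqrt{H_0}+O(\mathbf H^2)$, in general
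$$\mathcal R=\frac{E(\mathbf H)}{2H_0^2}+O\!\left(\frac{|\mathbf H|^5}{H_0^3}\right).\tag{2.4}$$

### 2.1 Timelike supersymmetric solutions

The fields of a timelike supersymmetric solution are
$$ds^2=\hat f^2(dt+\hat\omega)^2-\hat f^{-1}ds_4^2,\qquad A^I=-\sqrt3\,h^I\hat f(dt+\hat\omega)+\hat A^I .$$
Here $ds_4^2$ is Kähler, with antiselfdual Kähler form $\hat J$ and Ricci form $\hat{\mathfrak R}$. For any $C_{IJK}$, the following conditions on $\hat F^I=d\hat A^I$ ensure supersymmetry and all the field equations ([6, 7]; we quote them from Section 2.1 of [1]):
$$\hat F^{I-}=-2\hat f^{-1}C^{IJK}h_Jg_K\hat J,\qquad \hat{\mathfrak R}=-g_I\hat F^I,\qquad h_I\hat F^{I+}=\tfrac2{\sqrt3}\hat f(d\hat\omega)^+,\tag{2.5}$$
$$\hat\nabla^2(h_I/\hat f)-\tfrac16C_{IJK}\hat F^J\cdot\hat\star\hat F^K+\tfrac1{\sqrt3}g_I\,\hat J\cdot d\hat\omega=0 .\tag{2.6}$$

## 3 Timelike supersymmetric solutions of cohomogeneity one

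Let $d\Omega_k^2$ be a 2-dimensional metric of curvature $k=0,\pm1$, and let $\sigma=dz+\chi$, where $d\chi$ is its area form. For $k=1$ we take $z\sim z+4\pi$, so that the orbits are 3-spheres. We use the base spaces of Section 4 of [1], with $x=4\varrho$ and an arbitrary function $\psi(x)$:
$$ds_4^2=\frac14\left[x\psi\,\sigma^2+\frac{dx^2}{x\psi}+x\,d\Omega_k^2\right],\qquad\hat J=-\tfrac14d(x\sigma).$$
The remaining fields are written in terms of functions of $x$ as
$$h_I/\hat f=H_I/x,\qquad\hat A^I=\tfrac{\sqrt3}2u^I\sigma,\qquad\hat\omega=\frac W{2x}\sigma .$$

A dot, or $\partial$, will denote the derivative with respect to $\tau=\log x$. The Ricci form is $\hat{\mathfrak R}=-d[(\frac12\dot\psi+\psi-k)\sigma]$, and for any function $U(x)$
$$d(U\sigma)^-=\frac{\dot U+U}{2x}\,d(x\sigma),\qquad d(U\sigma)^+=\frac{\dot U-U}{2x}\,(dx\wedge\sigma-x\,d\sigma).$$
The three terms of (2.6) are $4/x$ times the $x$-derivatives of $\psi(\dot H-H)$, $u*u$ and $-We$ respectively. Using (2.2) and $H\cdot\nabla M=2M$, conditions (2.5) and (2.6) become
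$$\dot u+u=\nabla M(H),\tag{3.1}$$
$$\dot\psi+2\psi=2k+3u_0,\tag{3.2}$$
$$\dot W-2W=3M(H)-3H\cdot u,\tag{3.3}$$
$$\psi(\dot H-H)=We-u*u-Q,\tag{3.4}$$
where $Q$ is a vector of integration constants. Radial equations of this kind appear in [4, 10, 12, 13].

The system is autonomous, since a shift of $\tau$ is equivalent to a rescaling of $t$. Equations (3.1) and (3.3) imply $\ddot W-2\dot W=3(\dot H-H)\cdot\dot u$. It follows that
$$J=\mathcal C(u)+3Q\cdot u-W(2k+3u_0)+\psi\dot W\tag{3.5}$$
is constant.

To summarize, any solution of (3.1)–(3.4) with $H\in\mathcal D$ and $\psi>0$ gives a supersymmetric solution with $\hat f=x\mathcal N^{-1/3}$ and
$$ds^2=\mathcal N^{-2/3}\left(x^2dt^2+xW\,dt\,\sigma-\tfrac14\Delta\,\sigma^2\right)-\tfrac14\mathcal N^{1/3}\left(\frac{dx^2}{x^2\psi}+d\Omega_k^2\right),\tag{3.6}$$
$$A=-\sqrt3\,x\,n\,dt+\tfrac{\sqrt3}2\beta\,\sigma,\qquad\phi^a=H_a/H_0 .$$
Here $\Delta\equiv\mathcal N\psi-W^2$ and $\beta\equiv u-Wn$.

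## 4 Solutions

If the term $\mathcal R$ in (2.3) is dropped, the system is solved for any $C_{abc}$ by
$$\bar H=xe+q,\quad\bar u=(x+2q_0,-\mathbf q),\quad\bar\psi=x+\psi_0,\quad\bar W=x^2+3q_0x+\tfrac32q_0^2-\tfrac34\mathbf q^2,\tag{4.1}$$
where $q$ is constant, $\psi_0=k+3q_0$, and
$$Q=\left(kq_0+\tfrac12q_0^2-\tfrac14\mathbf q^2,\ (k+q_0)\mathbf q-\mathbf q\circ\mathbf q\right).\tag{4.2}$$
In a Jordan model these are the black holes of [1, 4]. For $\mathbf q=0$ they are those of the minimal theory, and they solve every model.

We keep (4.2) as the definition of $Q$ and look for exact solutions near (4.1). Fix $\Lambda\geq1$ and a compact set $K\subset\mathbb R^{n_v}$, star-shaped about the origin, with $(1,K)\subset\mathcal D$. We assume
$$q_0>0,\qquad\Lambda^{-1}\le k+\tfrac34q_0\le\Lambda,\qquad\mathbf q/q_0\in K,\qquad|\mathbf q|\le\varepsilon_0,\tag{4.3}$$
where $\varepsilon_0$ will be chosen small. The constants implied by $\lesssim$ depend only on the model, $\Lambda$ and $K$. For $k=1$ there is no positive lower bound on $q_0$, so the ratios $\mathbf q/q_0$ need not be small. An important role is played by
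$$\lambda=\sqrt{\frac{k+q_0}{k+3q_0}},\qquad\tfrac13<\lambda<1 .\tag{4.4}$$

**The equation for the correction.** Let $\mathcal B$ be the space of continuous functions of $x\in[0,\infty]$, with the supremum norm. Let $\mathcal B^1$ consist of those $y\in\mathcal B$ with $\dot y\in\mathcal B$, with $\|y\|_1=\|y\|+\|\dot y\|$. The operator $\partial+j$ has the inverse
$$I_jf=x^{-j}\!\int_0^x x'^{\,j-1}f\,dx'\quad(j>0),\qquad I_jf=-x^{-j}\!\int_x^\infty x'^{\,j-1}f\,dx'\quad(j<0),$$
of norm $1/|j|$ on $\mathcal B$. The operator $I_{-2}$ also acts on functions that are $O(1+x)$.

Put $H=\bar H+y$ with $y\in\mathcal B^1$. Equations (3.1)–(3.3) are solved by $u=\bar u+\delta u$, $\psi=\bar\psi+\delta\psi$ and $W=\bar W+w+\tilde w$, where
$$\delta u=v+\rho,\qquad v=I_1(2y_0,-\mathbf y),\qquad\rho=I_1\nabla\mathcal R(H),\qquad\delta\psi=3I_2\delta u_0,$$
$$w=3I_{-2}(xy_0-\bar H_0v_0),\qquad\tilde w=3I_{-2}\left(y_0^2-\tfrac12\mathbf y^2+\mathcal R-\bar H_0\rho_0-\mathbf q\cdot\delta\mathbf u-y\cdot\delta u\right).$$
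No generality is lost. The homogeneous solutions for $u$ and $\psi$ are unbounded at $x=0$, and an extra multiple of $x^2$ in $W$ would violate (3.4) at infinity.

The remaining equation (3.4) becomes $Ly=F[y]$. Its linear part is
$$(Ly)_0=\bar\psi(\dot y_0-y_0)-3q_0I_2v_0+2\bar u_0v_0-w,\qquad\mathbf{L}\mathbf y=\bar\psi(\dot{\mathbf y}-\mathbf y)-\bar u_0\mathbf v,$$
and the remainder is
$$\begin{aligned}F_0&=3q_0I_2\rho_0-2\bar u_0\rho_0+\tilde w-\delta\psi(\dot y_0-y_0)-\delta u_0^2-\mathbf q\cdot\delta\mathbf u+\tfrac12\delta\mathbf u^2,\\ \mathbf F&=\bar u_0\boldsymbol\rho+(\delta\psi-\delta u_0)\mathbf q+(2\mathbf q-\delta\mathbf u)\circ\delta\mathbf u+\delta u_0\,\delta\mathbf u-\delta\psi(\dot{\mathbf y}-\mathbf y).\end{aligned}\tag{4.5}$$

**The linear problem.** Both components of $L$ reduce to the single operator
$$D_\mu=-\bar\psi\,\partial^2+\mu^2\psi_0 .$$
Since $\mathbf y=-(\partial+1)\mathbf v$ and $\bar\psi-\bar u_0=\lambda^2\psi_0$, we have
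$$\mathbf L\mathbf y=D_\lambda\mathbf v .\tag{4.6}$$
For the other component let $p=I_2v_0$ and $s=(1-\partial)p$. Then $v_0=(\partial+2)p$ and $2y_0=(\partial+1)(\partial+2)p$. Using $\partial x=x(\partial+1)$ one finds
$$\begin{aligned}2(\partial-2)(Ly)_0&=x\,\partial^2(\partial+2)(\partial-1)p+\psi_0(\partial^2-1)(\partial^2-4\lambda^2)p\\&=(\partial+1)D_{2\lambda}s .\end{aligned}\tag{4.7}$$

For $G\in\mathcal B$ and $\frac13\le\mu\le2$, the equation $D_\mu s=G$ has exactly one bounded solution. It satisfies $s,\dot s,\ddot s\in\mathcal B$ and
$$\|s\|+\|\bar\psi\dot s\|+\|\bar\psi\ddot s\|\lesssim\|G\| .\tag{4.8}$$

To prove this, solve the Dirichlet problem on $|\tau|\le T$. The maximum principle gives $|s|\le\|G\|/\mu^2\psi_0$, so a subsequence converges as $T\to\infty$ to a solution with the same bound. It is unique because the square of a bounded homogeneous solution is convex in $\tau$, hence constant, hence zero.

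The equation then gives $|\ddot s|\le2\|G\|/\bar\psi$, which is integrable as $\tau\to+\infty$. So $\dot s$ has a limit there, which vanishes because $s$ is bounded. Integrating from infinity bounds $\dot s$ for $x\geq1$ and shows that $s(\infty)$ exists. For $x\le1$, $\dot s$ is bounded by interpolation between $s$ and $\ddot s$. Finally, as $\tau\to-\infty$, every limit of translates of $s$ is a bounded solution of $-\ddot s+\mu^2s=G(0)/\psi_0$, and so equals $G(0)/\mu^2\psi_0$. This proves the claim.

Given $F\in\mathcal B$, we can now solve
$$D_\lambda\mathbf v=\mathbf F,\qquad D_{2\lambda}s=2(1-3I_1)F_0,\qquad p=-I_{-1}s,\tag{4.9}$$
and recover $y$ from $\mathbf v$ and $p$. By (4.7), $(Ly)_0-F_0$ is annihilated by $\partial-2$. It is also $O(1+x)$, so it vanishes. Conversely, $Ly=0$ implies $D_\lambda\mathbf v=0$ and $D_{2\lambda}s\propto1/x$, and boundedness at $x=0$ then gives $y=0$.

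Thus $L^{-1}:\mathcal B\to\mathcal B^1$ exists, with $\|L^{-1}F\|_1\lesssim\|F\|$. By (4.8), $\dot y$, $\dot v$ and $\dot p$ are $O(1/x)$ at infinity.

### 4.1 Case 1: undeformed boundary

Consider the ball $\|y\|_1\le r_*\equiv\min(cq_0,\varepsilon_0)$. For a small $c$, depending only on the model and $K$, $\mathbf H/H_0$ stays in a fixed compact neighbourhood of $K$ inside the physical domain, and $H_0\geq\bar H_0/2$. Moreover $|\mathbf H|\le m$ for a constant $m\lesssim\min(q_0,\varepsilon_0)$.

Homogeneity and (2.4) give $|\nabla^j\mathcal R|\lesssim m^{4-j}/\bar H_0^2$ for $j=0,1,2$. Since $I_1\bar H_0^{-2}=1/(q_0\bar H_0)$, we obtain
$$\|\bar H_0\rho\|\lesssim m^3/q_0,\qquad\|\bar H_0(\rho[y]-\rho[y'])\|\lesssim(m^2/q_0)\,\|y-y'\| .\tag{4.10}$$
In particular $F[y]\in\mathcal B$. Every term of (4.5) is obtained by applying a bounded operator to one of the following:

- $\bar H_0\rho$ or $\mathcal R$. Their Lipschitz constants in $y$ are $\lesssim m^2/q_0$ and $\lesssim m^3/q_0^2$, and both of these are $\lesssim\varepsilon_0$.
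- A product of two of $\mathbf q$, $y$, $\dot y$, $\delta u$, $\delta\psi$. Each factor has norm $\lesssim\varepsilon_0$ and Lipschitz constant $\lesssim1$.

Hence $\|F[y]-F[y']\|\lesssim\varepsilon_0\|y-y'\|_1$.

At $y=0$ we may take $m=|\mathbf q|\lesssim q_0$, and the same estimates give $\|F[0]\|\lesssim|\mathbf q|^3/q_0\lesssim\varepsilon_0r_*$. For small $\varepsilon_0$, the map $y\mapsto L^{-1}F[y]$ therefore sends the ball to itself and is a contraction. Its fixed point has $\psi=\bar\psi+O(\varepsilon_0)>0$. We have shown:

*For every model and every $\Lambda$ and $K$ there is an $\varepsilon_0>0$ such that, for all $q$ obeying (4.3), the system (3.1)–(3.4) has a solution on $0<x<\infty$ with $H\in\mathcal D$, $\psi>0$, finite limits at $x=0$, and*
$$\|H-xe-q\|_1\lesssim|\mathbf q|^3/q_0 .\tag{4.11}$$
*It is the only solution with this $Q$ that is bounded at $x=0$ and lies in the ball of radius $r_*$.*

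#### 4.1.1 Supersymmetric black holes

Let $\tilde q=q+y(\infty)$. The decay of $\dot y$, $\dot v$, $\dot p$ and $\rho$ gives, up to terms $O(1/x)$,
$$H=xe+\tilde q,\qquad u=(x+2\tilde q_0,-\tilde{\mathbf q}),\qquad\psi=x+k+3\tilde q_0 .$$
Equation (3.4) then gives $W=x^2+3\tilde q_0x+O(1)$. In addition $\mathcal N=H_0^3+O(x)$ and $n=(1/H_0,-\mathbf H/H_0^2)+O(x^{-3})$. Therefore
$$\Delta=kx^3+O(x^2),\qquad\beta=O(1/x),\qquad\boldsymbol\phi=\tilde{\mathbf q}/x+O(1/x^2).$$
The gauge fields become flat and the scalars have no $\log x/x$ term. The boundary metric is
$$dt\,\sigma-\tfrac14\left(k\sigma^2+d\Omega_k^2\right),\tag{4.12}$$
the same as for AdS₅ itself. For $k=1$ it is the Einstein static universe $dt^2-\frac14[(\sigma-2dt)^2+d\Omega_1^2]$. All boundary sources thus vanish.

Next we estimate $\Delta$ on the whole half-line. From (4.11) and $\mathbf q^2\lesssim\varepsilon_0\bar H_0$,
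$$\mathcal N=\bar H_0^3+O(\varepsilon_0\bar H_0^2),\qquad W=\bar H_0^2+q_0\bar H_0-\tfrac12q_0^2+O(\varepsilon_0\bar H_0).$$
We also have $\bar H_0^3\lesssim\mathcal N\lesssim\bar H_0^3$ and $|W|\lesssim\bar H_0^2$. It follows that, uniformly in $x$,
$$\Delta=k\mathcal N+q_0^3\left(x+\tfrac34q_0\right)+O(\varepsilon_0\bar H_0^3).$$
For $k=1$ and small $\varepsilon_0$ this is positive for all $x\geq0$. Since $g^{tt}\propto\Delta$, there are no closed timelike curves. For $k=0,-1$ the parameter $q_0$ is bounded below, and $\Delta(0)=q_0^3(k+\frac34q_0)+O(\varepsilon_0)>0$.

Near $x=0$ we can therefore introduce the coordinates
$$dt=dt_+-\frac{\sqrt\Delta}{2x^2\psi}dx,\qquad dz=dz_+-\frac{W}{x\psi\sqrt\Delta}dx,\qquad dr=\frac{\mathcal N^{1/3}}{2\sqrt\Delta}dx,$$
with $r=0$ at $x=0$. Writing $\sigma_+=dz_++\chi$, the metric (3.6) becomes
$$ds^2=\mathcal N^{-2/3}\left(x^2dt_+^2+xW\,dt_+\sigma_+-\tfrac14\Delta\,\sigma_+^2\right)-2\,dt_+dr-\tfrac14\mathcal N^{1/3}d\Omega_k^2 .\tag{4.13}$$
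The $dx$ components of the gauge potentials are pure gauge. Once they are removed, all the fields extend continuously to $r=0$. This is a null hypersurface generated by the supersymmetric Killing vector. For $k=1$ its sections are squashed 3-spheres of area $2\pi^2\sqrt{\Delta(0)}$.

#### 4.1.2 Conserved charges

Omitting the area element of $d\Omega_k^2$, the metric (3.6) has $\sqrt g=\mathcal N^{1/3}/16$. Using $a_{IJ}dn^J=-\mathcal N^{-2/3}dH_I$, (2.2) and the equations of Section 3, the electric flux and the Komar integrand of $\partial_z$ are
$$\sqrt g\,a_{IJ}F^{J\,xt}=\tfrac{\sqrt3}4(Q+\beta*\beta)_I,\qquad\sqrt g\,g^{xx}g^{t\mu}\partial_xg_{\mu z}=-\tfrac18\left[J-3Q\cdot\beta-\mathcal C(\beta)\right].$$
Since $\beta\to0$ at infinity, $Q$ and $J$ are the electric charges and the angular momentum, up to normalization. The Jacobian of (4.2) is $(k+q_0)\mathbb 1+O(|\mathbf q|)$, so the $n_v+1$ charges are independent.

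At $x=0$ the fields sit at a stationary point of the system, where
$$u=\nabla M,\qquad2\psi=2k+3u_0,\qquad2W=3M,\qquad Q=\psi H+We-u*u .$$
There (3.5) reduces to $J=-2\mathcal C(u)+4W\psi-2kW$. Let $\zeta=u-(W+i\sqrt\Delta)\,n$. The identities (2.2) give $2n*u=e+2WH/\mathcal N$, and expanding the products one finds
$$\zeta*\zeta=-Q-i\sqrt\Delta\,e,\qquad\mathcal C(\zeta)=-\tfrac12J+ik\sqrt\Delta .$$
For $k=1$ these are the stationarity conditions of the entropy function of [16] with equal angular velocities, with $i\sqrt\Delta$ as Lagrange multiplier. Their derivation from the horizon equations is known for the STU model [12]. Here they hold for any $C_{IJK}$, on horizons that extend to complete exterior solutions.

#### 4.1.3 Regularity of the horizon

In a Jordan model $\mathcal R=0$, so $y=0$ and (4.13) is analytic. In any other model $\nabla E(\mathbf m)\neq0$ on an open dense set of unit vectors $\mathbf m$. Fix such an $\mathbf m$, fix $q_0$, and let $\mathbf q=\epsilon\,\mathbf m$ with $\epsilon>0$ small. In this subsection constants may depend on $q_0$. Choose $\nu$ with $\lambda<\nu<\min(1,2\lambda)$.

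We first show that the fields cannot all approach their horizon values as $O(x^\nu)$. Suppose that they do, and define
$$\|f\|_\nu=\|f\|+\sup_{x>0}x^{-\nu}|f(x)-f(0)| .$$
Then $N\equiv\|y\|_\nu+\|\dot y\|_\nu$ is finite. The operators $I_{\pm1}$ and $I_{\pm2}$ are bounded in this norm.

If $D_\mu s=G$, then $\tilde s=s-s(0)$ obeys
$$\psi_0(\partial^2-\mu^2)\tilde s=-\left(G-G(0)\right)-x\ddot s .$$
By (4.8), the right-hand side is $\lesssim\|G\|_\nu\,x^\nu$. For $\mu\neq\nu$, the operator $\partial^2-\mu^2$ is injective and has a bounded inverse on functions that are $O(x^\nu)$ on $(0,\infty)$. By assumption $\tilde s$ is such a function. Applying this to (4.9) gives $N\lesssim\|F\|_\nu$.

On the other hand, $\|y\|_1\lesssim\epsilon^3$ by (4.11). The norms $\|\rho\|_\nu$, $\|\bar H_0\rho\|_\nu$ and $\|\mathcal R\|_\nu$ are $\lesssim\epsilon^3+\epsilon^2N$. The product terms in (4.5) are $\lesssim\epsilon(\epsilon^3+N)$, because $\|fg\|_\nu\le\|f\|_\nu\|g\|+\|f\|\|g\|_\nu$. So $N\lesssim\epsilon^3+\epsilon N$, and hence $N\lesssim\epsilon^3$.

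Only the first term of $\mathbf F$ then contributes at order $\epsilon^3$. By (2.4),
$$\mathbf F-\mathbf F(0)=-\frac{\epsilon^3}{2q_0}\,\frac{x}{x+q_0}\,\nabla E(\mathbf m)+O\!\left(\epsilon^4\min(x^\nu,1)\right).\tag{4.14}$$

Now consider the function
$$\Theta={}_2F_1(\lambda,-\lambda;1;-\psi_0/x),$$
which solves $D_\lambda\Theta=0$. At infinity $\Theta\to1$ and $\dot\Theta\to0$. It is convex in $\tau$ as long as it is positive, so $\Theta\geq1$ everywhere. At $x=0$, $\Theta$ and $\dot\Theta$ are $O(x^{-\lambda})$.

Multiply $D_\lambda(\mathbf v-\mathbf v(0))=\mathbf F-\mathbf F(0)$ by $\Theta/\bar\psi$ and integrate over $\tau$. The boundary terms are $O(x^{\nu-\lambda})$ at the horizon and $O(1/x)$ at infinity, so the integral vanishes. With (4.14) this gives
$$\nabla E(\mathbf m)\int_0^\infty\frac{\Theta\,dx}{(x+q_0)(x+\psi_0)}=O(\epsilon).$$
The integral is positive and independent of $\epsilon$, so this is a contradiction for small $\epsilon$.

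It remains to identify the slower mode. At $\epsilon=0$, setting $x=0$ in (4.6) and (4.7) shows that the linearization of (3.1)–(3.4) at the stationary point has eigenvalues
$$\pm\lambda\quad(n_v\text{ times each}),\qquad\pm1,\qquad\pm2\lambda .\tag{4.15}$$
On the eigenspace of $\lambda$ one has $\delta\mathbf H=-(1+\lambda)\delta\mathbf u$, so the variation of the scalars is injective there. For small $\epsilon$ the stationary point is still hyperbolic. The eigenvalues with real part in $(0,\nu]$ cluster near $\lambda$, and the variation of the scalars is still injective on their spectral subspace.

We use the following standard result ([20], Chapter 13, Section 4). Let a non-constant solution of a smooth autonomous system tend to a hyperbolic stationary point as $\tau\to-\infty$. Then its deviation from that point is $d_L+O(e^{(b+\delta)\tau})$ for some $\delta>0$. Here $d_L$ is a non-zero solution of the linearized system, built from eigenvalues with the same real part $b>0$.

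We have just excluded $b>\nu$. So $d_L$ lies in the cluster, and $|\dot{\boldsymbol\phi}|=x^{b+o(1)}$. In (4.13), $\partial_r$ is tangent to affinely parametrized null geodesics, and $r/x$ tends to a positive constant. The Einstein equations give $|R_{rr}|\geq\frac12g_{ab}\partial_r\phi^a\partial_r\phi^b$, since the vector fields contribute with the same sign as the scalars. We conclude:

*If $\nabla E(\mathbf m)\neq0$, then for all small $\epsilon>0$ the black hole with $\mathbf q=\epsilon\mathbf m$ has*
$$|\partial_r\boldsymbol\phi|=r^{\,b-1+o(1)},\qquad|R_{rr}|\geq r^{\,2b-2+o(1)}\to\infty\qquad(r\to0),$$
*where $b\to\lambda<1$ as $\epsilon\to0$. The horizon admits no $C^2$ extension. The horizons of the family are all smooth if and only if the model is a Jordan model.*

For example, if $n_v=1$ then $E=(C_{111}^2-\frac12)Y_1^4$. Unless $C_{111}^2=\frac12$, every small departure from the charges of the minimal theory makes the horizon singular.

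### 4.2 Case 2: analytic horizon

We now impose regularity at the horizon and leave the boundary data free. Fix $q_0$ with $2\lambda\neq1$, which only excludes $k=-1$, $q_0=3$, and let $\mathbf q$ be small. By hyperbolicity there is a unique stationary point $P_*$ near that of the minimal solution. It is the one reached in Case 1.

The eigenvalue 1 in (4.15) persists exactly. For a perturbation of $P_*$ proportional to $x$, the linearized equations are
$$2\delta u=\nabla^2M\,\delta H,\qquad\delta\psi=\delta u_0,\qquad\delta W=3H\cdot\delta u,$$
$$B\,\delta u\equiv H\,\delta u_0+3e\,(H\cdot\delta u)-2u*\delta u=0 .$$
The last identity in (2.2) says precisely that $B^Tn=0$, so $B$ has a kernel. Since $\nabla^2M$ is invertible for small $\mathbf q$, there is an eigenvector $P_1$. The eigenvalue is simple, and we normalize $P_1$ by $\delta H_0=1$.

All the eigenvalues have real part less than 2. The recursion for a series $P_*+P_1x+P_2x^2+\dots$ therefore has a unique solution. By the Briot-Bouquet theorem it converges and depends analytically on $\mathbf q$. The metric (4.13) and the matter fields are then analytic across $r=0$. At $\mathbf q=0$ this is the minimal black hole, so for small $\mathbf q$ it extends, close to the latter, up to any given $x_1$.

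To reach infinity we use the variables $Z=(\mathsf H,\mathsf u,\mathsf p,\mathsf W,\xi)=(H/x,\,u/x,\,\psi/x,\,W/x^2,\,1/x)$. They obey
$$\mathsf p\,\dot{\mathsf H}=\mathsf We-\mathsf u*\mathsf u-Q\xi^2,\qquad\dot{\mathsf u}=\nabla M(\mathsf H)-2\mathsf u,\qquad\dot{\mathsf W}=3M(\mathsf H)-3\mathsf H\cdot\mathsf u,$$
$$\dot{\mathsf p}=2k\xi+3\mathsf u_0-3\mathsf p,\qquad\dot\xi=-\xi .$$
This system has a line of equilibria $Z_\gamma=(\gamma e,\gamma e,\gamma,\gamma^2,0)$, and the minimal black hole tends to $Z_1$.

In the linearization, the block $(\mathsf H_0,\mathsf u_0,\mathsf W)$ has eigenvalues $0,-1,-1$, and each pair $(\mathsf H_a,\mathsf u_a)$ has $-1,-1$. The variables $\mathsf p$ and $\xi$ add $-3$ and $-1$, and do not feed back into the others. The zero eigenvalue is tangent to the line.

Such a line of equilibria is exponentially attracting [21]: every nearby solution converges to some $Z_\gamma$, here with $|Z-Z_\gamma|\lesssim x^{-3/4}$. By variation of constants, $Z-Z_\gamma$ then equals a solution of the linearized system up to $O(x^{-3/2})$. The estimates are uniform, so $\gamma$ and this linear solution depend continuously on the data.

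Take $x_1$ large and rescale $x$ so that $\gamma=1$. We obtain
$$H=xe+\eta+O(x^{-1/2}),\qquad\eta=\tilde q+\alpha\log x,$$
where $\tilde q\to q_0e$ and $\alpha\to0$ as $\mathbf q\to0$. To the same accuracy, (3.1), (3.2) and (3.4) give
$$u=(x+2\eta_0-2\alpha_0,\ \boldsymbol\alpha-\boldsymbol\eta),\qquad\psi=x+k+3\eta_0-\tfrac92\alpha_0,\qquad W/x=x+3\eta_0-3\alpha_0 .$$
Hence
$$\Delta/x^3\to k+\tfrac32\alpha_0,\qquad\beta\to\alpha,\qquad\boldsymbol\phi\simeq(\boldsymbol\alpha\log x+\tilde{\mathbf q})/x .$$
The solution is asymptotically locally AdS₅. Its boundary metric is (4.12) with the coefficient $k$ of $\sigma^2$ replaced by $k+\frac32\alpha_0$. It has boundary gauge fields $\frac{\sqrt3}2\alpha\,\sigma$ and scalar sources $\boldsymbol\alpha$. For $k=1$, continuity gives $\Delta>0$ everywhere.

Suppose that $\alpha=0$. Then $y=H-\bar H$ belongs to $\mathcal B^1$, and by continuity $\|y\|_1\le r_*$ for small $\mathbf q$. The solution is then that of Case 1, and Subsection 4.1.3 applies. To summarize:

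*In every model, for fixed $q_0$ with $2\lambda\ne1$ and small $\mathbf q$, there is an asymptotically locally AdS₅ supersymmetric black hole with an analytic horizon. It has the same $Q$, $J$ and horizon geometry as the solution of Case 1. If $\mathbf q=\epsilon\mathbf m$ with $\nabla E(\mathbf m)\neq0$ and $\epsilon>0$ small, its boundary sources $\alpha$ do not all vanish.*

## 5 Conclusions

We have shown that the supersymmetric black holes of [1, 4] have counterparts in every Abelian gauged $\mathcal N=1$, $d=5$ supergravity with a supersymmetric AdS₅ vacuum. They carry $n_v+1$ independent charges, and in the compact case their horizon data solve the extremization problem of [16] for the given cubic.

The expectation of [5] is thus correct for existence, but fails for regularity in these families. Outside the Jordan models, the solutions with generic near-minimal charges have either an undeformed boundary and a singular horizon, or an analytic horizon and boundary sources. The obstruction is the quartic form $E$.

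The solutions are given by convergent iterations and series rather than in closed form, and the proofs cover the ranges of charges stated above. We have not treated large black holes far from the minimal ones, whose flows could reach the boundary of the scalar manifold. Nor have we extended the additional parameter of the families of [1], which takes them away from the black hole locus. Solutions with two independent angular momenta would require partial differential equations. It would be interesting to know whether the same form $E$ controls their horizons.
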